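\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,margin=2.3cm]{geometry}
\setlist{noitemsep}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\NP}{\mathrm{NP}}

\title{On the hardness of compressing surface homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1985, Casson and Long gave an algorithm to decide whether a homeomorphism of a closed surface compresses, meaning that it extends over some non-trivial compression body. Their algorithm has since been refined and extended, but the computational complexity of the problem has remained open.

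We show that the problem is $\NP$-hard when the genus is part of the input, even for pseudo-Anosov maps. The same holds for deciding whether a map extends over some handlebody, and for deciding whether it extends over any compact oriented $3$-manifold at all. All three results come from one reduction. It turns a Boolean formula into a pseudo-Anosov map that extends over a handlebody if the formula is satisfiable, and otherwise has no non-zero power that compresses or bounds.

The construction also gives pseudo-Anosov maps whose number of minimal compressions is exponential in the genus. Consequently, no algorithm can list the minimal compressions in polynomial time, whether or not $\mathrm{P}=\NP$.
\end{abstract}

\section{Introduction}\label{sec:intro}

When does a homeomorphism of a closed surface extend over a $3$-manifold bounded by that surface? Two results from 1983 brought this question to prominence.
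\begin{itemize}
\item Bonahon \cite{Bonahon} computed the cobordism group of surface homeomorphisms. A basic step in his analysis is to extend a homeomorphism over a compression body. A map that extends over some non-trivial compression body is said to \textbf{compress}.
\item Casson and Gordon \cite{CassonGordon} showed that a fibred knot is homotopically ribbon if and only if its closed monodromy extends over some handlebody.
\end{itemize}
In both settings, the $3$-manifold is not given in advance. A surface of genus at least two bounds infinitely many compression bodies, so it is far from obvious that we can decide whether a map compresses.

Casson and Long \cite{CassonLong} found an algorithm in 1985. They also proved that a pseudo-Anosov map has only finitely many minimal compressions, and showed how to list them. Efficiency was a concern from the start, and Long \cite{Long} soon gave improvements for pseudo-Anosov maps. More recently, Alishahi and Lipshitz \cite{AlishahiLipshitz} gave an algorithm based on bordered Floer homology and train tracks. Agol and Ren \cite{AgolRen} extended the listing algorithm to arbitrary homeomorphisms, up to symmetry, and applied it to ribbon concordance. To our knowledge, no hardness result was known for any of these problems, which left open the possibility of polynomial-time solutions.

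We rule out this possibility, assuming $\mathrm{P}\neq\NP$. Our input consists of a genus $g$ and a word in the standard Dehn twists. In section \ref{sec:hardness}, we show that it is $\NP$-hard to decide whether the resulting map compresses, and $\NP$-hard to decide whether it extends over a handlebody. Both statements hold for pseudo-Anosov maps. They remain true if we ask about some non-zero power of the map, as in the work of Biringer, Johnson and Minsky \cite{BJM}. The genus in our reduction is linear in the size of the formula, so the exponential time hypothesis also excludes algorithms that are subexponential in $g$ and polynomial in the length of the word.

In section \ref{sec:bounding}, we draw two further conclusions from the same construction. First, it is $\NP$-hard to decide whether a pseudo-Anosov map is trivial in Bonahon's cobordism group. Second, a pseudo-Anosov map of genus $3m+1$, given by a word of polynomial length, can have at least $3^{m-1}$ minimal compressions.

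The reduction represents each Boolean variable by a handle of the surface. A truth assignment selects one of two crossing curves in each handle, and hence selects a handlebody. Each clause is represented by a commutator of Dehn twists, which extends over the handlebody as soon as one of three curves bounds a disc. Most of the work lies in showing that every other compression body is just as constrained. We do this using triple cup products in the mapping torus, which give a form of the Johnson homomorphism \cite{Johnson80,Johnson83}.

Several ingredients have a history. Johannson and Johnson, and independently Casson, found homologically trivial maps that extend over no handlebody; see the account by Leininger and Reid \cite{LeiningerReid}. Jorgensen \cite{Jorgensen} and Hain \cite{Hain} obstructed such extensions using Johnson homomorphisms and related algebraic methods. Our commutators are simply intersecting pair maps, whose Johnson images are known \cite{Childers,Church}. On the algorithmic side, Bei, Chen, Guan, Qiao and Sun \cite{BCGQS} proved that finding large isotropic subspaces for a family of alternating forms is $\NP$-hard. Hardness of an obstruction does not by itself imply hardness of the topological problem. What we provide is a family of maps for which an obstruction of this kind also detects compressions other than handlebodies, and for which every satisfying assignment is realised by an actual extension.

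\section{Preliminaries}\label{sec:prelims}

Manifolds are compact and oriented, and homeomorphisms preserve orientation unless we say otherwise. Homology and cohomology have rational coefficients. Throughout, $S$ is a closed connected surface of genus $g=n+1\geq3$, and $t_\gamma$ is the Dehn twist about a curve $\gamma$.

A \textbf{compression body} $C$ is obtained from $S\times[0,1]$ by attaching $2$-handles along disjoint curves in $S\times\{0\}$, and then filling any resulting spheres with balls. We identify $S$ with $S\times\{1\}$, and call the rest of $\partial C$ the \textbf{inner boundary}. We call $C$ \textbf{trivial} if it is a product, and a \textbf{handlebody} if its inner boundary is empty. A \textbf{meridian} is an essential curve in $S$ that bounds a disc in $C$.

We identify compression bodies that have the same meridians. We write $C\subset C'$ if every meridian of $C$ is a meridian of $C'$; in this case, $C'$ is obtained by gluing compression bodies to the inner boundary of $C$. A homeomorphism of $S$ extends over $C$ if and only if it preserves the kernel of $\pi_1S\to\pi_1C$ \cite[Lemma 5.2]{CassonGordon}. A \textbf{minimal compression} of a map is minimal among the non-trivial compression bodies over which the map extends.

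We fix the following model for $S$. Take a disc with $n+1$ holes in a row, glue identical one-holed tori $T_0,\ldots,T_n$ into the holes, and cap the outer boundary with a disc $D$. We call the tori $T_i$ \textbf{handles}. Each $T_i$ contains curves $a_i$ and $b_i$ that cross once. The \textbf{Lickorish twists} are the twists about the curves $a_i$, the curves $b_i$, and the standard band sums of $a_i$ with $a_{i+1}$. They generate the mapping class group $\Gamma$ of $S$ relative to $D$. Likewise, the subsurface enclosing a run of consecutive handles has its mapping class group generated by the Lickorish twists that it contains \cite[Chapter 4]{FarbMargalit}.

Let $V=H^1(S)$. We view oriented curves as linear forms on $V$, and we view elements of $\Lambda^kH_1(S)$ as alternating $k$-linear forms on $V$. We orient the curves so that the cup product pairing is
\[
\omega=\omega_0+\cdots+\omega_n,\qquad\text{where }\omega_i=a_i\wedge b_i.
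\]
Orthogonality always refers to $\omega$.

Suppose $f\in\Gamma$ acts trivially on a subspace $W\subset V$. Let $M_f$ be the mapping torus of $f$, and let $\theta\in H^1(M_f)$ be the class of the fibration. Fix a point $p\in D$. By the Wang sequence, each $x\in W$ has a unique extension $\hat x\in H^1(M_f)$ that vanishes on the circle $\{p\}\times S^1$. We orient mapping tori so that $\langle\theta\hat y\hat z,[M_f]\rangle=\omega(y,z)$. The \textbf{triple product form} of $f$ is the alternating form on $W$ given by
\[
\tau_f(x,y,z)=\langle\hat x\hat y\hat z,[M_f]\rangle.
\]
When $W=V$, this is Johnson's description of his homomorphism \cite{Johnson83}. The following properties are standard in that case. We include proofs because we also need a proper subspace $W$.

\begin{lemma}\label{lem:tau}
The triple product form has the following properties.
\begin{enumerate}[(a)]
\item If $f,f'\in\Gamma$ act trivially on $W$, then $\tau_{ff'}=\tau_f+\tau_{f'}$ on $W$.
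\item If $f$ acts trivially on $V$ and $\rho\in\Gamma$, then $\tau_{\rho f\rho^{-1}}=\rho_*\tau_f$.
\item The twist $t_{a_0}$ acts trivially on $\ker a_0$, and its triple product form vanishes there.
\item Let $T\subset S\setminus D$ be a one-holed torus, with curves $a,b\subset T$ that cross once. Let $Q\subset S\setminus D$ be a pair of pants with boundary $\partial T\cup\gamma\cup\gamma'$, lying outside $T$. Then $f=t_\gamma t_{\gamma'}^{-1}$ acts trivially on $V$, and $\tau_f=\pm a\wedge b\wedge\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take the $S$-bundle over a pair of pants whose oriented boundary is $M_f\sqcup M_{f'}\sqcup-M_{ff'}$. The base retracts to a graph, so each class in $W$ extends over the total space. After subtracting a class pulled back from the base, we may assume that the extension vanishes on the section through $p$. A product of three such extensions evaluates to zero on the boundary, which gives (a). Part (b) holds because $\rho$ induces a homeomorphism between the two mapping tori that preserves $\{p\}\times S^1$.

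For (c), the space $\ker a_0$ is spanned by classes dual to curves $\zeta$ that avoid both $D$ and the support of the twist. The extension of such a class is dual to $\zeta\times S^1$. Three of these surfaces in general position have no common point.

For (d), the curves $\gamma$ and $\gamma'$ are homologous, so $f$ acts trivially on $V$. Let $S'$ be obtained from $S$ by replacing $T$ with a disc. On $S'$, the map $f$ is the result of dragging this disc once around $\gamma$. Hence $M_f$ is obtained from $S'\times S^1$ by replacing the solid torus swept out by the disc with $T\times S^1$.

Now write $V=H^1(T)\oplus H^1(S')$. A class dual to a curve $\zeta\subset T$ has its extension dual to $\zeta\times S^1$. For a class $z$ dual to a curve $\zeta\subset S'\setminus D$, the surface $\zeta\times S^1$ meets the solid torus in meridian discs, whose algebraic number is $\pm\gamma(z)$. Replacing each such disc with a copy of $T$ gives a surface dual to $\hat z$. We may arrange that surfaces of this second kind meet each other only in vertical circles outside the solid torus. Triple points then occur only between two surfaces of the first kind and one of the second, and counting them gives the formula.
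\end{proof}

Next, we record what an extension over a compression body $C$ does to the triple product form. Let $F_1,\ldots,F_s$ be the components of the inner boundary. Since $\pi_1S\to\pi_1C$ is onto, we can identify $H^1(C)$ with a subspace $U\subset V$. For $x,y\in U$, write $x|_j$ for the restriction of $x$ to $F_j$, and $\eta_j(x,y)$ for the cup product pairing of $x|_j$ with $y|_j$. Define
\[
K=\{x\in U: x|_j=0\text{ for all }j\},\qquad
U_j=\{x\in U: x|_{j'}=0\text{ for all }j'\neq j\}.
\]

\begin{lemma}\label{lem:body}
With the notation above, the following statements hold.
\begin{enumerate}[(a)]
\item The restriction map $U\to\bigoplus_jH^1(F_j)$ is onto. Moreover, $\omega=\sum_j\eta_j$ on $U$, and $U=K^\perp$.
\item If $K=0$ and $s=1$, then $C$ is trivial.
\item Suppose $f\in\Gamma$ acts trivially on $W$, and extends to a homeomorphism of $C$ that preserves each $F_j$. Then $f^*$ preserves $U$, $K$ and each $U_j$. On $U\cap W$ we can write $\tau_f=\sum_j\tau_j$, where each $\tau_j$ is an alternating trilinear form such that
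\begin{equation}\label{eq:inner}
x|_j=0\quad\Longrightarrow\quad\tau_j(x,y,z)=\lambda_j(x)\,\eta_j(y,z).
\end{equation}
Here $\lambda_j(x)$ is a rational number that does not depend on $y$ or $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $C$ is homotopy equivalent to a wedge of the surfaces $F_j$ and $h$ circles, where $h+\sum_j\operatorname{genus}(F_j)=g$. Thus the restriction map is onto, $\dim K=h$ and $\dim U=2g-h$. Since $S$ is homologous in $C$ to the sum of the $F_j$, we have $\omega=\sum_j\eta_j$ on $U$. It follows that $U\subset K^\perp$, and equality holds by counting dimensions. If $h=0$ and $s=1$, then $F_1$ has genus $g$, so $C$ is a product. This proves (a) and (b).

For (c), the invariance of the subspaces is immediate. Let $X$ be the mapping torus of the extension. Its boundary consists of $M_f$ and one mapping torus $M_j$ for each $F_j$, and $[M_f]=\sum_j[M_j]$ in $H_3(X)$. Each $x\in U\cap W$ is an invariant class in $H^1(C)$, so it has a unique extension $\hat x\in H^1(X)$ that vanishes on $\{p\}\times S^1$. Put $\tau_j(x,y,z)=\langle\hat x\hat y\hat z,[M_j]\rangle$. Then $\tau_f=\sum_j\tau_j$. If $x|_j=0$, then $\hat x$ restricts on $M_j$ to some multiple $\lambda_j(x)$ of the fibration class, which gives \eqref{eq:inner}.
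\end{proof}

Finally, we need a way to build extensions.

\begin{lemma}\label{lem:extend}
Let $H$ be a handlebody bounded by $S$, and let $f$ be supported in a subsurface $Q\subset S$. Suppose that a component $\ell$ of $\partial Q$ is a meridian of $H$. If $f$ becomes isotopic to the identity relative to the boundary once we cap $Q$ with a disc along $\ell$, then $f$ extends over $H$.
\end{lemma}

\begin{proof}
Cut $H$ along a disc bounded by $\ell$, to get a manifold $H'$. Extend $f$ by the identity over the two copies of this disc. One of these copies caps $Q$, so the resulting map of $\partial H'$ is isotopic to the identity. It therefore extends over $H'$. The extension is the identity on both copies of the disc, so we can glue them back together.
\end{proof}

\section{Detecting compressions and handlebody extensions}\label{sec:hardness}

In this section, we prove that the following two problems are $\NP$-hard.

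\begin{problem}[\textsc{Compression}]\label{prob:compress}
\leavevmode
\begin{description}
\item[\texttt{INSTANCE:}] A genus $g$ in unary, and a word in the Lickorish twists and their inverses, representing a homeomorphism $\varphi$ of $S$.
\item[\texttt{QUESTION:}] Does $\varphi$ extend over some non-trivial compression body?
\end{description}
\end{problem}

\begin{problem}[\textsc{Handlebody extension}]\label{prob:handlebody}
\leavevmode
\begin{description}
\item[\texttt{INSTANCE:}] A genus $g$ and a homeomorphism $\varphi$, given as in Problem \ref{prob:compress}.
\item[\texttt{QUESTION:}] Does $\varphi$ extend over some handlebody?
\end{description}
\end{problem}

We reduce from \textsc{3-satisfiability} with three distinct variables in each clause, which is $\NP$-complete \cite{GareyJohnson}. It helps to put the formula into a more convenient shape first. Call such a formula \textbf{simple} if no two clauses use the same three variables. Call a formula \textbf{nearly satisfiable} if some assignment satisfies all but at most one of its clauses.

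\begin{lemma}\label{lem:sat}
Given a formula $\Psi_0$ with $n_0$ variables and $m_0\geq1$ clauses, we can construct in polynomial time a simple formula $\Psi$ with $2(n_0+2m_0)$ variables, such that:
\begin{itemize}
\item if $\Psi_0$ is satisfiable, then $\Psi$ is satisfiable; and
\item if $\Psi$ is nearly satisfiable, then $\Psi_0$ is satisfiable.
\end{itemize}
\end{lemma}

\begin{proof}
Replace each clause $A_1\vee A_2\vee A_3$ with the three clauses
\[
A_1\vee A_2\vee Y,\qquad\neg Y\vee A_3\vee Z,\qquad\neg Z\vee A_1\vee A_2,
\]
where $Y$ and $Z$ are new variables. We can choose $Y$ and $Z$ to satisfy all three exactly when the original clause is satisfied, and the resulting formula is simple. Let $\Psi$ consist of two copies of this formula on disjoint sets of variables. An assignment that fails at most one clause of $\Psi$ satisfies one of the copies.
\end{proof}

Now fix a simple formula $\Psi$ with variables $X_1,\ldots,X_n$, where $n\geq6$. We give the literal $X_i$ the curve $a_i$, and give the literal $\neg X_i$ the curve $b_i$. The handle $T_0$ is auxiliary. Choosing one of $a_i,b_i$ to be a meridian for each $i\in\{0,\ldots,n\}$ determines a handlebody, which we call \textbf{standard}. Every curve $\partial T_i$ is a meridian of every standard handlebody. For a truth assignment $\sigma$, let $H_\sigma$ be the standard handlebody in which $a_0$ and the curves of the true literals are meridians.

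We will build our map from two gadgets. The first extends over every standard handlebody, and its purpose is to eliminate unwanted compression bodies. The second represents a clause.

\begin{construction}[Slide gadget]\label{cons:slide}
In the subsurface enclosing $T_0$ and $T_1$, take a pair of pants bounded by $\partial T_0$, a copy $\gamma$ of $a_1$, and a band sum $\gamma'$ of these two curves. The slide gadget is $\xi=(t_\gamma t_{\gamma'}^{-1})^{\pm1}$, with the sign chosen so that $\tau_\xi=\omega_0\wedge a_1$.
\end{construction}

Lemma \ref{lem:tau}(d) shows that there is such a sign. Capping the pair of pants along $\partial T_0$ makes $\gamma$ and $\gamma'$ parallel. Hence, by Lemma \ref{lem:extend}, $\xi$ extends over every standard handlebody.

\begin{construction}[Clause gadget]\label{cons:clause}
In the subsurface enclosing $T_0$, $T_1$ and $T_2$, join $a_0$, $a_1$ and $a_2$ by an embedded tripod. A regular neighbourhood $Q$ of the resulting graph is a disc with three holes, whose inner boundary curves $\ell_0,\ell_1,\ell_2$ are parallel to $a_0,a_1,a_2$. In $Q$, take a curve $\mu$ that encloses $\ell_0$ and $\ell_1$, and a curve $\nu$ that encloses $\ell_1$ and $\ell_2$. The clause gadget is $\beta=t_\mu t_\nu t_\mu^{-1}t_\nu^{-1}$.
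\end{construction}

\begin{lemma}\label{lem:clause}
The map $\beta$ extends over every handlebody in which at least one of $a_0,a_1,a_2$ is a meridian. It acts trivially on $V$, and $\tau_\beta=\pm a_0\wedge a_1\wedge a_2$.
\end{lemma}

\begin{proof}
Capping any one of the three holes makes $\mu$ or $\nu$ boundary-parallel, so the two twists then commute. The first claim follows from Lemma \ref{lem:extend}.

The remaining claims are known \cite{Childers,Church}, and can be checked as follows. The complement of $Q\cup D$ is connected, so it contains an arc from $\ell_2$ to the outer boundary of $Q$. Let $\delta$ be the band sum of these two boundary curves along this arc, pushed off $Q$. Then $\mu$ and $\delta$ cobound a surface of genus one. This surface contains $\ell_2$, and a curve $b$ that crosses $\ell_2$ once and avoids $\ell_1$. By Lemma \ref{lem:tau}(d), the map $f=t_\mu t_\delta^{-1}$ acts trivially on $V$, and $\tau_f=\pm a_2\wedge b\wedge\mu$.

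Since $t_\delta$ commutes with $t_\nu$, we have $\beta=f\,(t_\nu ft_\nu^{-1})^{-1}$. In homology, $\mu=\pm a_0\pm a_1$ and $\nu=\pm a_1\pm a_2$. So $t_\nu$ fixes the classes $a_2$ and $\mu$, and sends $b$ to $b\pm\nu$. Parts (a) and (b) of Lemma \ref{lem:tau} now give
\[
\tau_\beta=\tau_f-(t_\nu)_*\tau_f=\pm a_2\wedge\nu\wedge\mu=\pm a_0\wedge a_1\wedge a_2.\qedhere
\]
\end{proof}

To move the gadgets into position, we use two kinds of mapping class. A half twist exchanges two adjacent handles, together with their oriented curves. The map $t_{a_i}t_{b_i}t_{a_i}$ rotates one handle, and its powers carry $a_i$ to each of $a_i$ and $b_i$ with either orientation. Maps of both kinds permute the standard handlebodies. Like the two gadgets, they are translates of fixed maps supported on at most three consecutive handles, so they are given by fixed words of bounded length, with shifted indices. Conjugating the gadgets by $O(n)$ of these maps, we obtain the following words, each of length $O(n)$.
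\begin{itemize}
\item For $i\neq k$ and $\ell\in\{a_k,b_k\}$, we get a map $\xi(i,\ell)$ that extends over every standard handlebody. Its triple product form is $\omega_i\wedge\ell$.
\item For a clause $c$ whose literals have curves $\ell_c,\ell'_c,\ell''_c$, we get a map $\beta(c)$ that extends over $H_\sigma$ whenever $\sigma$ satisfies $c$. Its triple product form is $\pm\ell_c\wedge\ell'_c\wedge\ell''_c$.
\end{itemize}
All of these maps act trivially on $V$.

\begin{construction}[The map of a formula]\label{cons:phi}
Taking the products in any fixed order, define
\[
\varphi_\Psi=t_{a_0}\cdot\prod_{i=1}^n\Bigg(\xi(i,b_0)^{i}\prod_{\substack{1\leq k\leq n\\k\neq i}}\xi(i,a_k)^{i^2}\,\xi(i,b_k)^{i^3}\Bigg)\cdot\prod_{c\in\Psi}\beta(c).
\]
\end{construction}

A simple formula has at most $n^3$ clauses, so this word has length $O(n^6)$, and we can write it down in polynomial time. If $\sigma$ satisfies $\Psi$, then every factor extends over $H_\sigma$, and hence so does $\varphi_\Psi$.

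For the converse, we need some explicit formulas. Let $e\in V$ be the class that takes the value $1$ on $b_0$ and vanishes on all the other curves $a_i,b_i$. Then $\omega(x,e)=a_0(x)$, and for some fixed sign we have
\begin{equation}\label{eq:action}
(\varphi_\Psi^q)^*x=x\pm q\,a_0(x)\,e\qquad\text{for all }q\in\mathbb{Z}\text{ and }x\in V.
\end{equation}
Thus $\varphi_\Psi$ acts trivially on $W=\ker a_0=e^\perp$. For $1\leq i\leq n$, let $B_i$ be the plane of classes that vanish on $a_k$ and $b_k$ for all $k\neq i$. Put $B=B_1\oplus\cdots\oplus B_n$, so that $W=\Q e\oplus B$. The projection $\pi:W\to B$ preserves $\omega$. Let $P:B\to B$ be the map that multiplies each $B_i$ by $i$.

By Lemma \ref{lem:tau}, the triple product form of $\varphi_\Psi$ on $W$ is
\[
\tau=\sum_{i=1}^n\omega_i\wedge\Big(i\,b_0+\sum_{\substack{1\leq k\leq n\\k\neq i}}\big(i^2a_k+i^3b_k\big)\Big)+\sum_{c\in\Psi}\pm\ell_c\wedge\ell'_c\wedge\ell''_c.
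\]
We use three of its values.
\begin{enumerate}[(T1)]
\item For $y,z\in W$, we have $\tau(e,y,z)=\omega(P\pi y,\pi z)$.
\item For $\alpha\in\Q$, $u\in B_k$ and $y,z\in B_i$ with $i\neq k$, we have
\[
\tau(\alpha e+u,y,z)=\big(\alpha i+a_k(u)\,i^2+b_k(u)\,i^3\big)\,\omega(y,z).
\]
\item Suppose $x,y,z\in W$ project into the planes $B_i$ of the first, second and third variables of a clause $c$, respectively. Then $\tau(x,y,z)=\pm\ell_c(x)\,\ell'_c(y)\,\ell''_c(z)$.
\end{enumerate}
In (T3), the slide terms vanish because each $\omega_i$ vanishes on each pair of arguments. The other clause terms vanish because $\Psi$ is simple.

The next proposition is the heart of the reduction. It shows that any compression of any power of $\varphi_\Psi$ respects the decomposition into handles, apart from an error involving at most three of them.

\begin{proposition}\label{prop:structure}
Suppose that a non-zero power of $\varphi_\Psi$ extends over a non-trivial compression body $C$. Let $K$ and $s$ be as in Lemma \ref{lem:body}. Then $K\subset W$, and there is a partition $\{1,\ldots,n\}=I\sqcup J\sqcup R$ with the following properties.
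\begin{enumerate}[(a)]
\item We have $\pi(K)=\bigoplus_{i\in I}\Q u_i$, for some non-zero vectors $u_i\in B_i$.
\item We have $|I|\leq\dim K$, $|J|\leq s$ and $|R|\leq3$.
\item Every clause, with at most one exception, contains a literal whose variable has index $i\in I$ and whose curve vanishes on $u_i$.
\end{enumerate}
In particular, $\Psi$ is nearly satisfiable.
\end{proposition}

\begin{proof}
Choose $q>0$ such that $f=\varphi_\Psi^q$ has an extension that preserves each inner boundary component $F_j$. We have $\tau_f=q\tau$ on $W$. Dividing the forms in Lemma \ref{lem:body}(c) by $q$, we may write $\tau=\sum_j\tau_j$ on $E=U\cap W$, where each $\tau_j$ satisfies \eqref{eq:inner}.

\medskip\noindent\emph{Step 1: locating the class $e$.}
If $x\in K$, then $f^*x\in K\subset K^\perp$. By \eqref{eq:action}, this gives
\[
0=\omega(x,f^*x)=\pm q\,a_0(x)^2.
\]
Hence $K\subset W=e^\perp$, and so $e\in K^\perp=U$. Put $L=\pi(K)$, and let $L^\circ$ be the orthogonal complement of $L$ in $B$. Since $U=K^\perp$, we have $E=\Q e\oplus L^\circ$.

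Suppose $e\notin K$. Then $s\geq1$ and $U=\sum_jU_j$. Since $U^\perp=K$, some $U_j$ contains a class $y$ with $a_0(y)=\omega(y,e)\neq0$. The class $f^*y-y$ is a non-zero multiple of $e$, so $e\in U_j$. We call this component \textbf{special}, and denote its index by $*$. If $e\in K$, then no component is special. In either case, we call the remaining components \textbf{ordinary}. We therefore have:
\begin{itemize}
\item $e|_j=0$ for every ordinary $j$; and
\item $\eta_*(e,z)=\omega(e,z)=0$ for every $z\in E$, if there is a special component.
\end{itemize}
If $j$ is ordinary, then $U_j$ is orthogonal to $e$, so $U_j\subset E$.

\medskip\noindent\emph{Step 2: splitting into handles.}
Let $z\in E$, and let $y$ lie either in $K$ or in $U_j$ for some ordinary $j$. If there is a special component, then $y|_*=0$, so
\[
\tau_*(e,y,z)=-\tau_*(y,e,z)=-\lambda_*(y)\,\eta_*(e,z)=0.
\]
Combining this with (T1) and \eqref{eq:inner}, we get
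\begin{equation}\label{eq:P}
\omega(P\pi y,\pi z)=\sum_{j'\text{ ordinary}}\lambda_{j'}(e)\,\eta_{j'}(y,z).
\end{equation}
Here $\pi z$ can be any vector in $L^\circ$.

For $y\in K$, the right-hand side of \eqref{eq:P} vanishes. Thus $P(L)\subset L$. The eigenspaces of $P$ are the planes $B_i$, so $L=\bigoplus_i(L\cap B_i)$. Since $\omega$ vanishes on $L$, each summand has dimension at most one. This defines $I$ and the vectors $u_i$, proves (a), and gives $|I|\leq\dim K$. It also shows that
\[
L^\circ=L\oplus\bigoplus_{i\notin I}B_i.
\]

For $y\in U_j$ with $j$ ordinary, the right-hand side of \eqref{eq:P} equals $\lambda_j(e)\,\omega(\pi y,\pi z)$. Thus $(P-\lambda_j(e))\pi y\in L$. This means that the image of $\pi(U_j)$ in $L^\circ/L$ lies in a single eigenspace of $P$. The surface $F_j$ has positive genus, so $\omega$ does not vanish on $U_j$, and the image is therefore the whole of this two-dimensional eigenspace. Since $K\subset U_j$, we conclude that
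\begin{equation}\label{eq:ordinary}
\pi(U_j)=L\oplus B_{i(j)}\qquad\text{for some }i(j)\notin I.
\end{equation}
Different subspaces $U_j$ are orthogonal, so the indices $i(j)$ are distinct. Let $J$ be the set of these indices, so that $|J|\leq s$. Let $R$ be the set of indices in neither $I$ nor $J$.

If $i\in R$, then $B_i\subset E$. By \eqref{eq:ordinary}, $B_i$ is orthogonal to $U_j$ for every ordinary $j$. Since $U_j$ maps onto $H^1(F_j)$, every class in $B_i$ restricts to zero on every ordinary component. As $\omega$ does not vanish on $B_i$, a special component must exist whenever $R\neq\emptyset$.

Define a \textbf{test vector at $i$} to be a class $x\in E$ such that $\pi x$ is a non-zero element of $B_i$, and such that:
\begin{itemize}
\item $x\in K$ if $i\in I$;
\item $x\in U_j$ if $i=i(j)\in J$; and
\item $x\in B_i$ if $i\in R$.
\end{itemize}
For $i\in I$, there is a test vector that projects to $u_i$. For $i\notin I$, every non-zero element of $B_i$ is the projection of a test vector. A test vector at $i$ has non-zero restriction to at most one component: none if $i\in I$, the component $F_j$ if $i=i(j)$, and the special component if $i\in R$.

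\medskip\noindent\emph{Step 3: bounding the size of $R$.}
We may assume that $R\neq\emptyset$, so that $e\notin K$. If $I\cup J$ were empty, then we would have $K\subset\Q e$, and hence $K=0$. There would also be no ordinary components, so $s=1$. By Lemma \ref{lem:body}(b), this contradicts the assumption that $C$ is non-trivial.

We can therefore fix some $k\in I\cup J$, and a test vector $x=\alpha e+u$ at $k$. Note that $x|_*=0$. For $i\in R$, choose $y,z\in B_i$ with $\omega(y,z)=1$. Both $y$ and $z$ restrict to zero on each ordinary component, so \eqref{eq:inner} gives $\tau_j(x,y,z)=0$ for ordinary $j$. It also gives $\tau_*(x,y,z)=\lambda_*(x)$. By (T2),
\[
\alpha i+a_k(u)\,i^2+b_k(u)\,i^3=\lambda_*(x)\qquad\text{for all }i\in R.
\]
The right-hand side does not depend on $i$. Since $u\neq0$, the left-hand side is a non-constant polynomial in $i$ of degree at most three. Hence $|R|\leq3$, which completes the proof of (b).

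\medskip\noindent\emph{Step 4: reading off the clauses.}
Since $\Psi$ is simple and $|R|\leq3$, at most one clause has all three of its indices in $R$. Let $c$ be any other clause, and choose test vectors $x,y,z$ at its three indices. These vectors are pairwise orthogonal.

Consider any component $F_j$. At least one of the three vectors restricts to zero on $F_j$; say that $x|_j=0$. Then $\tau_j(x,y,z)=\lambda_j(x)\eta_j(y,z)$. If $y$ or $z$ also restricts to zero on $F_j$, then $\eta_j(y,z)=0$. Otherwise, both restrict to zero on all other components, so $\eta_j(y,z)=\omega(y,z)=0$. Summing over $j$ and using (T3), we get
\[
\ell_c(x)\,\ell'_c(y)\,\ell''_c(z)=0.
\]
At each index outside $I$, we are free to choose the test vector so that the corresponding factor is non-zero. Hence some index $i$ of $c$ lies in $I$, and the corresponding curve vanishes on $u_i$. This proves (c).

Finally, for $i\in I$, declare $X_i$ to be true exactly when $a_i(u_i)=0$. Assign the other variables arbitrarily. The curves $a_i$ and $b_i$ cannot both vanish on $u_i$, so each literal supplied by (c) is true. Thus $\Psi$ is nearly satisfiable.
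\end{proof}

The same proposition determines the Nielsen--Thurston type of $\varphi_\Psi$, whether or not $\Psi$ is satisfiable.

\begin{lemma}\label{lem:pA}
The map $\varphi_\Psi$ is isotopic to a pseudo-Anosov map of the closed surface $S$.
\end{lemma}

\begin{proof}
Otherwise, some non-zero power fixes an essential simple closed curve up to isotopy. This power extends over the compression body given by attaching a single $2$-handle along that curve. We have $(\dim K,s)=(1,1)$ if the curve is non-separating, and $(\dim K,s)=(0,2)$ if it is separating. Proposition \ref{prop:structure}(b) then gives $n\leq5$, whereas $n\geq6$.
\end{proof}

We can now assemble the reduction.

\begin{theorem}\label{thm:main}
There is a polynomial-time algorithm that converts an instance $\Psi_0$ of \textsc{3-satisfiability} into a word representing a pseudo-Anosov map $\varphi$, on a surface whose genus is linear in the size of $\Psi_0$, such that:
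\begin{itemize}
\item if $\Psi_0$ is satisfiable, then $\varphi$ extends over a handlebody; and
\item if $\Psi_0$ is not satisfiable, then no non-zero power of $\varphi$ compresses.
\end{itemize}
In particular, \textsc{compression} (Problem \ref{prob:compress}) and \textsc{handlebody extension} (Problem \ref{prob:handlebody}) are $\NP$-hard, even for pseudo-Anosov maps.
\end{theorem}

\begin{proof}
Let $\Psi$ be the formula given by Lemma \ref{lem:sat}. It has $n=2(n_0+2m_0)\geq6$ variables. Output the genus $n+1$ and the word $\varphi=\varphi_\Psi$ from Construction \ref{cons:phi}. This takes polynomial time, and $\varphi$ is pseudo-Anosov by Lemma \ref{lem:pA}.
\begin{itemize}
\item Suppose $\Psi_0$ is satisfiable. Then some assignment $\sigma$ satisfies $\Psi$, and every factor of $\varphi$ extends over $H_\sigma$. Hence $\varphi$ extends over $H_\sigma$.
\item Suppose some non-zero power of $\varphi$ compresses. By Proposition \ref{prop:structure}, $\Psi$ is nearly satisfiable. By Lemma \ref{lem:sat}, $\Psi_0$ is satisfiable.
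\end{itemize}
Since a handlebody is a non-trivial compression body, this is a reduction to both problems.
\end{proof}

The exponential time hypothesis implies that \textsc{3-satisfiability} cannot be solved in time $2^{o(n_0+m_0)}$ \cite{IPZ}. Under this hypothesis, Theorem \ref{thm:main} therefore shows that neither problem can be solved in time $2^{o(g)}N^{O(1)}$, where $N$ is the length of the word.

\section{Null-cobordisms and minimal compressions}\label{sec:bounding}

We now give two further applications of Construction \ref{cons:phi}. The first concerns extensions over arbitrary $3$-manifolds. This is the problem of recognising the trivial element in Bonahon's cobordism group.

\begin{problem}[\textsc{Null-cobordism}]\label{prob:bound}
\leavevmode
\begin{description}
\item[\texttt{INSTANCE:}] A genus $g$ and a homeomorphism $\varphi$, given as in Problem \ref{prob:compress}.
\item[\texttt{QUESTION:}] Does $\varphi$ extend over some compact oriented $3$-manifold with boundary $S$?
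\end{description}
\end{problem}

For pseudo-Anosov maps, extensions that do not come from compressions are very restricted. The following lemma is a standard consequence of the theory used by Bonahon \cite{Bonahon}. Its proof uses three classical facts about a compact orientable irreducible $3$-manifold $M$ whose boundary is non-empty, connected and incompressible.
\begin{itemize}
\item A self-homotopy equivalence of $M$ that restricts to a homeomorphism of $\partial M$ is homotopic, relative to $\partial M$, to a homeomorphism \cite{Waldhausen}.
\item The characteristic submanifold of $M$ consists of $I$-bundles and Seifert fibred pieces. It is unique up to isotopy, and every essential annulus can be isotoped into it \cite{Johannson}.
\item Twists along essential annuli and tori generate a subgroup of finite index in the mapping class group of $M$ \cite[\S27]{Johannson}.
\end{itemize}

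\begin{lemma}\label{lem:bounding}
Suppose a pseudo-Anosov map $f$ of $S$ extends over a compact oriented $3$-manifold $M$ with $\partial M=S$. Then either $f$ compresses, or there is an orientation-reversing involution $\iota$ of $S$ such that $f^*$ and $\iota^*$ commute on $V$.
\end{lemma}

\begin{proof}
We may assume that $M$ is connected. Suppose first that $\pi_1S\to\pi_1M$ is not injective. Using the loop theorem, compress $S$ in $M$ until every remaining component is a sphere or is incompressible. This produces a non-trivial compression body $C$ such that $\pi_1S\to\pi_1C$ and $\pi_1S\to\pi_1M$ have the same kernel. Since $f$ preserves this kernel, it extends over $C$.

Now suppose that $S$ is incompressible. Let $M_0$ be the prime summand of $M$ that contains $S$. It is irreducible, and $\pi_1M_0$ is a non-cyclic, freely indecomposable free factor of $\pi_1M$ that contains $\pi_1S$. By the Kurosh subgroup theorem, the automorphism induced by the extension preserves $\pi_1M_0$. Since $M_0$ is aspherical, $f$ extends to a homotopy equivalence of $M_0$. By the first fact above, it extends to a homeomorphism of $M_0$.

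If $M_0$ has no essential annulus, then the third fact shows that $f$ is periodic, which is impossible. So the characteristic submanifold meets $S$ in a non-empty essential subsurface, which $f$ preserves up to isotopy. As $f$ is pseudo-Anosov, this subsurface is all of $S$. Hence $M_0$ is a twisted $I$-bundle over a closed non-orientable surface.

Let $\iota$ be the involution of $S$ that exchanges the two ends of each fibre. It reverses orientation. The group $\pi_1S$ has index two in $\pi_1M_0$, and $\iota$ acts on $H_1(S)$ as conjugation by any element of the non-trivial coset. The extension of $f$ preserves this coset, so the actions of $f$ and $\iota$ commute.
\end{proof}

The twist $t_{a_0}$ in Construction \ref{cons:phi} is enough to exclude the second alternative.

\begin{theorem}\label{thm:bound}
In Theorem \ref{thm:main}, if $\Psi_0$ is not satisfiable, then no non-zero power of $\varphi$ extends over any compact oriented $3$-manifold with boundary $S$. In particular, \textsc{null-cobordism} (Problem \ref{prob:bound}) is $\NP$-hard, even for pseudo-Anosov maps.
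\end{theorem}

\begin{proof}
Suppose $\Psi_0$ is not satisfiable, and suppose $f=\varphi^q$ extends for some $q\neq0$. The map $f$ is pseudo-Anosov and does not compress, so Lemma \ref{lem:bounding} supplies an involution $\iota$. By \eqref{eq:action}, the quadratic form
\[
\kappa(x)=\omega(x,f^*x)=\pm q\,a_0(x)^2
\]
is semidefinite and non-zero. However, $\iota^*$ commutes with $f^*$ and negates $\omega$, so $\kappa(\iota^*x)=-\kappa(x)$ for all $x$. This is a contradiction. When $\Psi_0$ is satisfiable, $\varphi$ extends over a handlebody, so we have a reduction to Problem \ref{prob:bound}.
\end{proof}

Our second application concerns the finite list of minimal compressions that is produced by the algorithm of Casson and Long. This result needs no complexity-theoretic assumption.

\begin{theorem}\label{thm:many}
For every $m\geq2$, there is a pseudo-Anosov map of the closed surface of genus $3m+1$ that is given by a word of length $O(m^6)$ and has at least $3^{m-1}$ minimal compressions.
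\end{theorem}

\begin{proof}
Let $\Psi$ consist of the $m$ clauses $X_{3k-2}\vee X_{3k-1}\vee X_{3k}$, for $1\leq k\leq m$. By Lemma \ref{lem:pA}, $\varphi_\Psi$ is pseudo-Anosov. Consider the $3^m$ assignments $\sigma$ that make exactly one variable true in each clause. The map $\varphi_\Psi$ extends over each $H_\sigma$.

Each $H_\sigma$ contains a minimal compression. Indeed, compressing an inner boundary component strictly decreases the sum $\sum_j(2\operatorname{genus}(F_j)-1)$, which lies between $0$ and $2g-1$. So chains of compression bodies have bounded length.

Now fix a minimal compression $C$, and let $I$ and the vectors $u_i$ be as in Proposition \ref{prop:structure}. Suppose $C\subset H_\sigma$, and let $U_\sigma\subset V$ be the image of $H^1(H_\sigma)$. Then $U_\sigma\subset U$. Taking orthogonal complements gives $K\subset U_\sigma^\perp=U_\sigma$, so every meridian of $H_\sigma$ vanishes on $K$. In particular, for $i\in I$, whichever of $a_i,b_i$ is a meridian of $H_\sigma$ must vanish on $u_i$.

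All but at most one of the clauses contain a variable $X_i$ with $i\in I$ and $a_i(u_i)=0$. For such a variable we have $b_i(u_i)\neq0$, so $X_i$ is true in $\sigma$. Thus $C$ determines $\sigma$ on all but at most one clause, which means that $C$ lies in at most three of our $3^m$ handlebodies. There must therefore be at least $3^{m-1}$ minimal compressions.
\end{proof}

\section{Discussion}\label{sec:discussion}

Theorems \ref{thm:main} and \ref{thm:bound} show that, unless $\mathrm{P}=\NP$, there is no polynomial-time algorithm to decide whether a surface homeomorphism compresses, extends over a handlebody, or is null-cobordant. We end by noting three things that our arguments do not establish.

First, we have not shown that these problems lie in $\NP$. The handlebodies in our reduction have short descriptions, but a general certificate would need to describe an invariant compression body for an arbitrary input, using a number of bits that is polynomial in both the genus and the length of the word.

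Second, our reduction spends one handle on each variable, so it gives no hardness result in any fixed genus. The lower bound that we obtain from the exponential time hypothesis is compatible with an algorithm whose running time is a function of $g$ multiplied by a polynomial in $N$.

Third, our maps are not monodromies of knots in the $3$-sphere. The monodromy of such a knot fixes no non-zero rational cohomology class, whereas Proposition \ref{prop:structure} relies on an invariant subspace of codimension one. Some power of a knot monodromy can still have many invariant classes, provided that the Alexander polynomial has cyclotomic factors. A version of the reduction for fibred knots could try to exploit this, but it would need gadgets that preserve the ambient $3$-sphere.

\end{document}
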